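\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}

\title{Tight bounds for divisible subdivisions in expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das, Dragani\'c and Steiner proved that a complete minor of order $O(nq)$ forces a subdivision of any given $n$-vertex subcubic graph in which all subdivision paths have length divisible by $q$. In a bounded-degree expander on $N$ vertices, the motivating example for this line of work, their theorem applies only when $nq=O(\sqrt N)$. We show that such a subdivision exists as soon as $N\ge Cn(q+\log N)$, and that it is enough to contain the expander as a minor. Both terms of this bound are necessary. The result extends to weights in any finite abelian group. A main ingredient is that every bounded-degree expander has a minor of linear order with logarithmic girth and arbitrarily strong expansion.
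\end{abstract}

\maketitle

\section{Introduction}

Which graphs must contain cycles, or more generally subdivisions, with path lengths prescribed modulo a given integer? The classical answers, due to Bollob\'as~\cite{Bol} and Thomassen~\cite{Tho}, ask for degrees that are large in terms of the modulus. They say nothing about graphs of bounded degree. For such graphs the natural substitute for density is expansion, and Friedman and Krivelevich~\cite{FK} asked whether large expanders contain cycles of length divisible by a given integer. In this paper we determine, up to a constant factor, how large a bounded-degree expander has to be in order to contain divisible subdivisions of all subcubic graphs of a given order.

We first fix the terminology. An $N$-vertex graph is an \emph{$\alpha$-expander} if every set $S$ of at most $N/2$ vertices has at least $\alpha|S|$ neighbours outside $S$. It is an \emph{$(\alpha,\Delta)$-expander} if, in addition, its maximum degree is at most $\Delta$. A subdivision of a graph $H$ is \emph{$q$-divisible} if every path that replaces an edge of $H$ has length divisible by $q$. Since an expander may be cubic, we consider only subcubic graphs $H$.

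Alon and Krivelevich~\cite{AK} answered the question of Friedman and Krivelevich by way of minors. They showed that a sufficiently large complete minor forces a $q$-divisible subdivision of any subcubic graph. The right order of magnitude for this minor was found by M\'esz\'aros and Steiner~\cite{MeS} for cycles, and by Das, Dragani\'c and Steiner~\cite{DDS} in general. Hou and Wang~\cite{HW} have since obtained sharper bounds when the host is a subdivided clique.

\begin{theorem}[\cite{DDS}]\label{thm:dds}
Let $H$ be a subcubic graph with $n$ vertices and $m$ edges, and let $q\ge2$. Every graph with a complete minor of order at least $7mq+8n+14q$ contains a $q$-divisible subdivision of $H$.
\end{theorem}

An $\alpha$-expander on $N$ vertices has a complete minor of order $\Omega(\sqrt N)$, see~\cite{KR,KN}, and if its degrees are bounded then it has too few edges for a larger one. Theorem~\ref{thm:dds} therefore reaches only $mq=O(\sqrt N)$ in the graphs that motivated it; compare the bound $N=O(q^2)$ for cycles recorded in~\cite{MaS}. Much more is known if lengths are ignored. Krivelevich and Nenadov (see~\cite{Kri19}) proved that every graph with at most $cN/\log N$ vertices and edges is a minor of every $N$-vertex $\alpha$-expander, where $c=c(\alpha)>0$; see also Chuzhoy and Nimavat~\cite{CN}. Dragani\'c, Krivelevich and Nenadov~\cite{DKN} can even prescribe the exact lengths of the paths. However, they need very strong expansion, so their result applies neither to cubic graphs nor to graphs that merely have an expander as a minor.

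Our main result closes this quadratic gap. The complete minor in Theorem~\ref{thm:dds} can be replaced by an arbitrary expander of bounded degree.

\begin{theorem}\label{thm:main}
For all $\alpha>0$ and $\Delta\ge 3$ there is a constant $C$ with the following property. Let $H$ be a subcubic graph on $n$ vertices, and let $q\ge2$. If $G$ has as a minor an $(\alpha,\Delta)$-expander on
\[N\ge Cn(q+\log N)\]
vertices, then $G$ contains a $q$-divisible subdivision of $H$.
\end{theorem}

Neither term can be improved. If $H$ has no isolated vertices, then every $q$-divisible subdivision of $H$ has at least $nq/2$ vertices. There are also bounded-degree expanders of girth $\Omega(\log N)$~\cite{LPS}, and these contain a subdivision of $n/3$ disjoint triangles only if $N=\Omega(n\log N)$.

The hypothesis of Theorem~\ref{thm:main} holds, with $N$ linear in the order of the graph, for bounded-degree graphs without sublinear separators~\cite{Kri19}. It also holds with high probability for random cubic graphs and for supercritical binomial random graphs~\cite{Kri18}. When $q\ge\log n$ and $H$ has no isolated vertices, the theorem recovers the order of magnitude in Theorem~\ref{thm:dds}. It does so from a minor with $O(nq)$ edges, which is optimal, in place of one with $\Theta(n^2q^2)$ edges.

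As in~\cite{DDS}, we prove a statement about abelian groups, and we allow the two directions of an edge to carry different weights. An \emph{$A$-weighting} of a graph assigns an element $w(u,v)$ of an abelian group $A$ to every ordered pair of adjacent vertices. The weight of a directed path is the sum of the weights along it. Symmetric weightings are those of~\cite{DDS}, and antisymmetric ones are the usual group-labelled graphs. A subdivision of an oriented graph $H$ is \emph{$A$-divisible} if every subdivision path, traversed in the direction of its edge, has weight $0$.

\begin{theorem}\label{thm:group}
For all $\alpha>0$ and $\Delta\ge3$ there is a constant $C$ with the following property. Let $H$ be an oriented subcubic graph on $n$ vertices, and let $A$ be a finite abelian group. If an $A$-weighted graph $G$ has as a minor an $(\alpha,\Delta)$-expander on $N\ge Cn(|A|+\log N)$ vertices, then $G$ contains an $A$-divisible subdivision of $H$.
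\end{theorem}

Theorem~\ref{thm:main} is the case $A=\mathbb Z_q$ with all weights equal to $1$. The term $n|A|$ is needed for every group. Indeed, if $w(u,v)=\varphi(v)-\varphi(u)$ and $H$ is connected, then all branch vertices must lie in one fibre of $\varphi\colon V(G)\to A$.

When the host is itself an expander, we also obtain non-zero residues.

\begin{theorem}\label{thm:residues}
For all $\alpha>0$ and $\Delta\ge3$ there are positive integers $C$ and $D$ with the following property. Let $H$ be a subcubic graph on $n$ vertices, let $q\ge2$, and for each $e\in E(H)$ let $r_e$ be a multiple of $\gcd(D,q)$. Then every $(\alpha,\Delta)$-expander on $N\ge Cn(q+\log N)$ vertices contains a subdivision of $H$ in which the path replacing each edge $e$ has length $r_e$ modulo $q$.
\end{theorem}

In particular, all residues can be prescribed when $q$ has no small prime factor. Martinsson and Steiner~\cite{MaS} proved this for a single cycle, and showed that a condition on small primes is needed. Their condition is nearly sharp and they make no assumption on the degrees, but their proof requires $N$ to be exponential in $q$.

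Let us describe the difficulty. The connectors of~\cite{DDS} are chains of disjoint cycles, each of which adds at least one attainable weight. An expander may contain only $O(N/\log N)$ disjoint cycles, so in our setting each cycle has to add about $\log N$ weights. We achieve this by making the girth large on purpose: every bounded-degree expander has a minor of linear order with logarithmic girth and very strong expansion (Proposition~\ref{prop:girth}). In that minor, non-backtracking walks of logarithmic length are paths. The sets of their weights obey a simple recursion, which forces linear growth unless almost the whole graph is confined to a proper subgroup. The connectors, the descent through subgroups and the clusters of four branch sets are adapted from~\cite{DDS}. The technique of growing large trees and then releasing most of their vertices comes from~\cite{FFP,DKN}.

\medskip
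\paragraph*{\textbf{Notation and Organisation.}}
Logarithms are to base $2$, and we may assume that $\alpha\le 1$. We write $B'<B$ if $B'$ is a proper subgroup of $B$. We use Chernoff's inequality in the following form: a sum of independent indicator variables with mean at least $\mu$ is smaller than $\mu/2$ with probability at most $e^{-\mu/8}$.

Section~\ref{sec:prelim} constructs the minor and develops the tools for controlling weights in it. Section~\ref{sec:proof} proves the three theorems, and Section~\ref{sec:conclusion} lists some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minors of logarithmic girth}

The edges of our minor will be random walks. Random walks were used to build minors of expanders in~\cite{KN}. The idea of sampling sparsely from a high power of a graph is borrowed from percolation on non-amenable groups~\cite{PS,GL}.

\begin{proposition}\label{prop:girth}
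For all $\alpha,\varepsilon\in(0,1]$ and $\Delta\ge3$ there is $c>0$ such that, for large $N$, every $(\alpha,\Delta)$-expander $G$ on $N$ vertices has a minor $Y$ on $M\ge cN$ vertices with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The girth of $Y$ is at least $c\log N$.
\item Any two disjoint sets of at least $\varepsilon M$ vertices of $Y$ are joined by an edge.
\item The branch sets induce subgraphs of $G$ of diameter at most $1/c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be the symmetric stochastic matrix with $P(x,y)=1/(2\Delta)$ for $xy\in E(G)$ and with the remaining mass on the diagonal. It is positive semidefinite, and its conductance is at least $\alpha/(2\Delta)$. By Cheeger's inequality~\cite{SJ}, its second eigenvalue is at most $\rho=1-\alpha^2/(8\Delta^2)$. Hence, for all vectors $f$ and $f'$,
\begin{equation}\label{eq:mix}
\bigl|\langle f,P^if'\rangle-\langle f,\one\rangle\langle f',\one\rangle/N\bigr|\le\rho^i\|f\|\|f'\|.
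\end{equation}

Put $K=\lceil32/\varepsilon^2\rceil$. We choose $\eta>0$ sufficiently small, then an integer $L$ sufficiently large, and finally let $N$ be large. Let $r$ be the largest integer with $\Delta^{r+1}\eta\le\alpha/5$, and let $t$ be the least integer with $\rho^{t/2}\le\eta^2/4$. As $\eta\to0$ we have $r\to\infty$ and $t\eta\to0$. Set $M=\lfloor\eta N/L\rfloor$ and $u=ML/N$. Then $\eta/2\le u\le\eta$, and so $\rho^{t/2}\le u^2$.

We greedily choose connected sets $V_1,\dots,V_M$ of size $L$ at pairwise distance more than $r$. To see that this is possible, let $Z$ be the set of vertices within distance $r$ of the sets chosen so far, so that $|Z|\le\alpha N/5$. If all components of $G-Z$ had fewer than $L$ vertices, then some union of components would have between $N/4$ and $N/2$ vertices. All its outside neighbours would lie in $Z$, contradicting expansion. Let $U=V_1\cup\dots\cup V_M$, so that $|U|=uN$.

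A \emph{trajectory} is a sequence $x_0,\dots,x_t$ of vertices with $x_0,x_t\in U$, and its mass is $\prod_{i=1}^tP(x_{i-1},x_i)$. The total mass is $\Theta=\langle\one_U,P^t\one_U\rangle$. By positive semidefiniteness and~\eqref{eq:mix},
\[u^2N\le\Theta\le(1+u^3)u^2N.\]
Sample $KM$ trajectories independently, with probabilities proportional to their masses. Regard each as an edge of a multigraph on $[M]$, joining the indices of the sets that contain its ends.

Let $I,J\subseteq[M]$ be disjoint sets of size at least $\varepsilon M$. By~\eqref{eq:mix}, a sampled trajectory joins $I$ to $J$ with probability at least $(\varepsilon^2-u^3)/(1+u^3)\ge\varepsilon^2/2$. So at least $\varepsilon^2KM/4$ trajectories do so, except with probability $e^{-\varepsilon^2KM/16}\le e^{-2M}$. There are at most $4^M$ pairs $(I,J)$, so with probability $1-o(1)$ this holds for all of them.

We now discard three kinds of trajectories. For each kind we show that the expected number is at most $\varepsilon^2KM/30$.

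First, discard a trajectory if $x_i\in U$ for some $r<i<t-r$. For $i\le t/2$, the total mass of the trajectories with $x_i\in U$ is $\langle f,P^{t-i}\one_U\rangle$, where $f$ is the pointwise product of $\one_U$ and $P^i\one_U$. We have $\|f\|^2\le uN$, and~\eqref{eq:mix} gives $\langle f,\one\rangle\le(u+\rho^i)uN$. By~\eqref{eq:mix} again, this mass is at most $(2u+\rho^i)u^2N$. By symmetry under reversal, a trajectory is of the first kind with probability at most $2t\eta+2\rho^r/(1-\rho)$, which tends to $0$ with $\eta$.

Second, discard a trajectory if it shares a vertex with another sampled trajectory. Since $P$ is doubly stochastic, a trajectory contains a given vertex with probability at most $(t+1)/\Theta$. Thus it is of the second kind with probability at most $KM(t+1)^2/\Theta\le K(t+1)^2/(uL)$, which is small for large $L$.

Third, discard a trajectory if it lies on a cycle of length at most $g_0=\log M/(2\log(4K))$ in the multigraph. Here loops and pairs of parallel edges count as cycles. Let $Q(i,j)$ be the probability that a trajectory leads from $V_i$ to $V_j$. The expected number of trajectories on cycles of length $s$ is at most $(2KM)^s\operatorname{tr}(Q^s)$. The matrix $\Theta Q/L$ is the compression of $P^t$ to the orthonormal vectors $\one_{V_i}/\sqrt L$. It is therefore the sum of a rank-one matrix with eigenvalue $u$ and a positive semidefinite matrix of norm at most $\rho^t\le u^4$. Since $ML/\Theta\le1/u$, one eigenvalue of $MQ$ lies in $[0,2]$ and all the others lie in $[0,u^3]$. The expected number of trajectories of the third kind is thus at most
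\[\sum_{1\le s\le g_0}\bigl((4K)^s+M(2Ku^3)^s\bigr)\le2\sqrt M+4Ku^3M,\]
which is small enough.

By Markov's inequality, fewer than $\varepsilon^2KM/4$ trajectories are discarded with probability at least $3/5$. So for some outcome the remaining trajectories form a simple graph $Y$ of girth more than $g_0$ that satisfies (ii). The sets $V_i$ are at distance more than $r$ from each other, so a remaining trajectory meets $U$ only in the two sets containing its ends. Hence it contains a path between these sets with no inner vertex in $U$. These paths are pairwise disjoint. Adding the interior of each to one of its two sets gives branch sets for $Y$ of diameter at most $L+2t$.
\end{proof}

\subsection{Frames and cleaning}

The weight of a path through a branch set depends on where the path enters and leaves. The next definition removes this dependence.

\begin{definition}
A \emph{frame} is a graph whose vertices, called \emph{ports}, are partitioned into independent sets of size three, called \emph{nodes}. Its edges are called \emph{links}. A \emph{walk} of length $\ell$ from the port $p_1$ to the port $p'_\ell$ is a sequence of directed links $(p_1,p_1'),\dots,(p_\ell,p_\ell')$ such that $p_i'$ and $p_{i+1}$ are different ports of the same node for all $i<\ell$. It is a \emph{route} if the $\ell+1$ nodes that it visits are distinct.

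Let $\gamma\in(0,1]$. For a frame with $M$ nodes we always write
\[k=\lfloor M/1000\rfloor\qquad\text{and}\qquad g=\gamma\log M.\]
The frame is \emph{$\gamma$-good} if the following two conditions hold.
\begin{enumerate}[label=(F\arabic*)]
\item For every set $U$ of at least $k$ ports, fewer than $k$ ports have no neighbour in $U$.
\item Every walk of length at most $g$ is a route.
\end{enumerate}
\end{definition}

An \emph{$H$-system} in a frame consists of distinct nodes $y_v$ for $v\in V(H)$ and, for every edge $(v,v')$ of $H$, a route from $y_v$ to $y_{v'}$. We require that no port is used twice and that an inner node of a route is neither on another route nor one of the nodes $y_v$.

\begin{lemma}\label{lem:frame}
For all $\alpha$ and $\Delta$ there is $\gamma>0$ such that the following holds for large $N$. Suppose that an $A$-weighted graph $G$ has an $(\alpha,\Delta)$-expander on $N$ vertices as a minor. Then there is a $\gamma$-good frame with $M$ nodes, where $\gamma N\le M\le N$, and an $A$-weighting $\omega$ of it, such that every $H$-system yields a subdivision of $H$ in $G$ whose paths have the same weights as the corresponding routes.

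Each $\omega(p,p')$ is the weight of a path in $G$ of positive length, and $\omega(p',p)$ is the weight of its reverse. If $G$ is itself the expander, then these paths have length at most $1/\gamma$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:girth} with $\varepsilon=1/20000$. This gives a minor $Y$ of $G$ on $M'$ vertices. A graph of maximum degree at most $2$ on $s$ vertices contains two disjoint sets of $\lfloor s/4\rfloor$ vertices with no edge between them. By (ii), every set of at least $M'/5$ vertices of $Y$ therefore contains a copy of $K_{1,3}$. So we can greedily choose $M=\lfloor M'/5\rfloor$ disjoint copies. The frame is the subgraph of $Y$ induced by their leaves, and the three leaves of each copy form a node.

Let $U$ be a set of at least $k$ ports, and choose $U_0\subseteq U$ of size $\lceil\varepsilon M'\rceil$. By (ii), fewer than $2\lceil\varepsilon M'\rceil\le k$ ports have no neighbour in $U_0$, which proves (F1). A walk of length $\ell$ that repeats a node gives a cycle of length at most $3\ell$ in $Y$. Hence (F2) holds for small $\gamma$.

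Fix a breadth-first spanning tree of each branch set of $Y$, and an edge of $G$ representing each edge of $Y$. For a node $u$, consider the tree of the centre of its copy of $K_{1,3}$. Three of the fixed edges lead from this tree to the ports of $u$. Let $z_u$ be the median in the tree of the ends of these three edges. Then $z_u$ is joined to the branch sets of the three ports by paths that share only $z_u$.

For a link $pp'$ with $p\in u$ and $p'\in u'$, let $P_{pp'}$ be the path that runs from $z_u$ to the tree of $p$, through this tree, across the edge representing $pp'$, through the tree of $p'$, and on to $z_{u'}$. Let $\omega(p,p')$ be its weight. The paths of two links with no common port can meet only in common ends. Hence an $H$-system yields the required subdivision. Each path $P_{pp'}$ meets four branch sets, so the last assertion follows from (iii).
\end{proof}

From now on we work in a $\gamma$-good frame with node set $V$, weighted by $\omega$ in an abelian group $A$ with $|A|\le M$. We assume that $M$ is sufficiently large in terms of $\gamma$.

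For a set $U$ of ports, let $\Gamma(U)$ be the set of nodes that contain a neighbour of a port in $U$. By (F1), if $|U|\ge k$, then $\Gamma(U)$ contains all but at most $k$ nodes. For $X,T\subseteq V$, we say that $X$ \emph{$d$-expands into $T$} if
\[|\Gamma(U)\cap X\cap T|\ge d|U|\]
for every set $U$ of at most $k$ ports in $X$. When $T=V$ we say that $X$ is \emph{$d$-expanding}. Note that if $X$ $d$-expands into $T$, then every $X'$ with $X\cap T\subseteq X'\subseteq X$ is $d$-expanding.

A $1$-expanding set of nodes is connected by its links. Indeed, every component must contain more than $k$ ports, and two such components would contradict (F1).

If $X$ does not $d$-expand into $T$, a \emph{cleaning step} chooses a set $U$ that violates the inequality and deletes from $X$ the nodes that meet $U$. To \emph{clean} $X$ is to perform such steps until none is possible. The following lemma is a version of a standard argument (compare~\cite{Kri19,MaS}).

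\begin{lemma}\label{lem:clean}
Let $d\le6$ and $|X\cap T|\ge20k$. Suppose that nodes are removed from $X$ by cleaning steps with parameters $d$ and $T$, interspersed with arbitrary deletions of at most $z\le k$ nodes in total. Then the cleaning steps remove fewer than $k$ nodes. If initially $X$ $(d+2)$-expands into $T$, then they remove at most $z$ nodes.
\end{lemma}

\begin{proof}
Let $X$ denote the initial set, and let $U^*$ be the union of the sets $U$ used up to some moment. These sets are disjoint, and the cleaning steps have removed at most $|U^*|$ nodes. A node of $\Gamma(U)\cap X\cap T$ was either removed before $U$ was chosen, or is one of the fewer than $d|U|$ that were still present. Therefore
\[|\Gamma(U^*)\cap X\cap T|\le z+(d+1)|U^*|.\]
If $|U^*|$ ever reaches $k$, then at the first such moment $|U^*|<2k$. The left side is then at least $19k$ and the right side is at most $15k$, which is impossible. So $|U^*|<k$ throughout. Under the additional assumption the left side is at least $(d+2)|U^*|$, whence $|U^*|\le z$.
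\end{proof}

\subsection{Restricted sets of nodes}

Let $B\le A$ and let $\varphi$ be a function from nodes to $A$. A directed link $(p,p')$ from a node $u$ to a node $u'$ is \emph{satisfied} by $\varphi$ modulo $B$ if
\[\omega(p,p')+\varphi(u)-\varphi(u')\in B.\]
A set $X$ of nodes is \emph{$B$-restricted} if some $\varphi\colon X\to A$, called a \emph{potential}, satisfies both directions of every link inside $X$. Every set is $A$-restricted. On a connected set, two potentials differ by a constant modulo $B$.

We shall adjust weights in one part of the frame and do the routing in another. The next proposition finds a subgroup $B$ such that both parts together are $B$-restricted, while the first part is far from being restricted to a smaller subgroup. To state it, we associate with $B\le A$ the numbers
\begin{equation}\label{eq:params}
j=1+\lfloor\log(|A|/|B|)\rfloor,\qquad z=\frac{k}{2j^2},\qquad y=\frac{z}{10^5}.
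\end{equation}
Since $j\le1+\log M$, both $z$ and $y$ are $\Omega(M/\log^2M)$.

\begin{proposition}\label{prop:subgroup}
There are a subgroup $B\le A$ and sets of nodes $X\subseteq V_1$ such that:
\begin{enumerate}[label=(\roman*)]
\item $V_1$ is $B$-restricted;
\item $X$ is $6$-expanding, $|X|\ge400k$ and $|V_1\setminus X|\ge200k$;
\item if $B'<B$ and $|Z|\le y$, then $X\setminus Z$ is not $B'$-restricted.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a set $T_0$ of $500k$ nodes. Start with $V_1=V$ and $B=A$, and perform the following moves for as long as one is possible. The first move is a cleaning step with parameters $6$ and $T_0$. The second move applies when $V_1$ can be made $B'$-restricted for some $B'<B$ by deleting at most $z$ nodes, where $z$ is computed from the current $B$. We then delete these nodes and replace $B$ by $B'$.

Each move of the second type increases $j$, so these moves delete at most $\sum_{j\ge1}k/(2j^2)<k$ nodes. By Lemma~\ref{lem:clean}, at most $2k$ nodes are lost in all. At the end $V_1$ is $B$-restricted and $6$-expands into $T=T_0\cap V_1$. Moreover,
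\begin{equation}\label{eq:far}
\text{$V_1\setminus Z$ is not $B'$-restricted whenever $B'<B$ and $|Z|\le z$.}
\end{equation}

Let $X$ consist of $T$ and a random subset of $V_1\setminus T$ that contains each node independently with probability $1/2$. Both $T$ and $V_1\setminus T$ have at least $498k$ nodes, so (ii) holds with probability $1-o(1)$. Every subgroup of $A$ is generated by at most $\log M$ elements, so there are at most $M^{\log M}$ subgroups. It thus suffices to show that (iii) fails for a fixed $B'<B$ with probability at most $e^{-z/96}$.

We may assume that $T\setminus Z_0$ has a potential $\varphi$ modulo $B'$ for some $Z_0\subseteq T$ with $|Z_0|\le y$, as otherwise (iii) certainly holds for $B'$. Delete $Z_0$ from $V_1$ and clean with parameters $4$ and $T$. The resulting set $V_2$ misses at most $2y$ nodes of $V_1$.

Split $V_2\setminus T$ into at most $1000$ groups of at most $k$ nodes. By Hall's theorem, each group can be matched by links into $T\cap V_2$. So we can choose for each $v\in V_2\setminus T$ a link to a node $a(v)\in T\cap V_2$ in such a way that every node occurs as $a(v)$ at most $1000$ times. Extend $\varphi$ to $V_2$ so that it satisfies each of these links in the direction from $v$ to $a(v)$.

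Consider the links in $V_2$ that $\varphi$ fails to satisfy in at least one direction, and let $\mathcal M$ be a maximal node-disjoint family of them. By~\eqref{eq:far} we have $2y+2|\mathcal M|>z$, so $|\mathcal M|\ge z/3$. None of these choices depends on $X$. The links of $\mathcal M$ lie inside $X$ independently, each with probability at least $1/4$. Except with probability $e^{-z/96}$, at least $z/24$ of them therefore lie inside $X$.

Assume this, and suppose that $X\setminus Z$ has a potential $\varphi'$ modulo $B'$, where $|Z|\le y$. Delete $Z$ from $V_2$ and clean with parameters $2$ and $T$. This gives a set $V_3$ with $|V_2\setminus V_3|\le2y$. The set $T\cap V_3$ is connected, so $\varphi'-\varphi$ is constant modulo $B'$ on it. It takes the same value at every $v\in(X\cap V_3)\setminus T$ with $a(v)\in V_3$. This leaves at most $1001\cdot2y<z/24$ nodes of $X\cap V_2$ unaccounted for, so some link of $\mathcal M$ inside $X$ avoids them all. Both directions of this link are satisfied by $\varphi'$, and hence by $\varphi$, a contradiction.
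\end{proof}

Fix $B$, $X$ and $V_1$ as in the proposition, and a potential $\varphi$ on $V_1$ modulo $B$. For every directed link $(p,p')$ from $u$ to $u'$ inside $V_1$, we replace $\omega(p,p')$ by $\omega(p,p')+\varphi(u)-\varphi(u')$. After this \emph{normalisation}, all weights inside $V_1$ lie in $B$ and (iii) still holds. The weight of a route is unchanged if $\varphi$ takes the same value at its two end nodes.

\subsection{Walks of many weights}

We can now show that the number of weights of short walks through $X$ grows linearly with their length. Put
\[x=y/20\qquad\text{and}\qquad h=2\lceil\log(k/x)\rceil+3.\]
Since $k/x=4\cdot10^6j^2$, we have $h\le50j$ and also $h=O(\log\log M)$.

\begin{proposition}\label{prop:walks}
Let $Z\subseteq X$ with $|Z|\le y/10$. Let $I$ and $O$ be disjoint sets of at least $k$ ports each in $V_1\setminus X$, let $\psi\colon I\cup O\to B$, and let $b$ be a positive integer. Let $\Sigma$ be the set of all values $\psi(p)+\omega(P)+\psi(p')$, where $P$ is a walk of length at most $bh$ from a port $p\in I$ to a port $p'\in O$ whose inner nodes lie in $X\setminus Z$. Then every non-empty $S\subseteq B$ satisfies
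\[|S+\Sigma|\ge\min\{|B|,\,|S|+b-1\}.\]
\end{proposition}

\begin{proof}
Delete $Z$ from $X$ and clean. By Lemma~\ref{lem:clean}, we obtain a $4$-expanding set $X'$ with $|X\setminus X'|\le y/5$. For a port $p$ in $X'$, let $S_i(p)\subseteq B$ be the union of the sets $S+\psi(p_0)+\omega(P)$, taken over all walks $P$ of length at most $i$ from a port $p_0\in I$ to $p$ whose nodes after the first lie in $X'$. These sets grow with $i$. If $p'$ and $p''$ are different ports of one node and $p''p$ is a link inside $X'$, then
\begin{equation}\label{eq:rec}
S_{i+1}(p)\supseteq S_i(p')+\omega(p'',p).
\end{equation}
Call a port $p$ in $X'$ \emph{$a$-rich at time $i$} if $|S_i(p)|\ge a$.

\medskip\noindent\emph{Claim 1. If at least $x$ ports are $a$-rich at time $i_0$, then all but at most $x$ ports in $X'$ are $a$-rich at time $i_0+h-2$.}

\smallskip
Let $L_i$ be the set of ports that are $a$-rich at time $i$, and let $K_i$ consist of the other ports in $X'$. Let $U_i$ be the set of ports whose node contains a different port belonging to $L_i$. Then $|U_i|\ge|L_i|$, and by~\eqref{eq:rec} every neighbour of $U_i$ in $X'$ belongs to $L_{i+1}$.

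While $|U_i|<k$, expansion gives $|L_{i+1}|\ge2|L_i|$. So $|U_i|\ge k$ after at most $\lceil\log(k/x)\rceil$ steps, and then $|K_{i+1}|<k$ by (F1). From then on, $\Gamma(K_{i+1})$ contains at least $2|K_{i+1}|$ nodes of $X'$. Each of these has a port outside $U_i$, and therefore has a port in $K_i$. Thus $|K_{i+1}|\le|K_i|/2$, and another $\lceil\log(k/x)\rceil$ steps prove the claim.

\medskip\noindent\emph{Claim 2. Let $1\le a<|B|$. If all but at most $x$ ports in $X'$ are $a$-rich at time $i$, then at least $x$ ports are $(a+1)$-rich at time $i+1$.}

\smallskip
Suppose not. Then in all but at most $2x$ nodes of $X'$, all three ports $p$ satisfy $|S_i(p)|=|S_{i+1}(p)|=a$. Delete the exceptional nodes and clean. We obtain a $2$-expanding set $X''$ with $|X\setminus X''|\le y/5+4x<y$.

For ports in $X''$, both sides of~\eqref{eq:rec} have size $a$, so equality holds. Every port $p''$ in $X''$ has a neighbour in $X''$. Hence the other two ports of its node have the same set $S_i$. It follows that all three ports of a node $u\in X''$ have the same set, which we call $S(u)$. Moreover, $S(u')=S(u)+\omega(p'',p)$ for every directed link $(p'',p)$ from $u$ to $u'$ in $X''$.

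Since $X''$ is connected, we can write $S(u)=S^*+\varphi^*(u)$ for a fixed set $S^*\subseteq B$ of size $a$ and a function $\varphi^*\colon X''\to B$. Then $\omega(p'',p)+\varphi^*(u)-\varphi^*(u')$ always lies in $B'=\{\beta\in B:S^*+\beta=S^*\}$. As $1\le a<|B|$, this is a proper subgroup of $B$. So $X''$ is $B'$-restricted, contrary to Proposition~\ref{prop:subgroup}(iii).

\medskip
By (F1), all but fewer than $k$ ports in $X'$ have a neighbour in $I$, and these are $|S|$-rich at time $1$. Put $a=\min\{|B|,|S|+b-1\}$. Applying the two claims alternately, we find that all but at most $x$ ports in $X'$ are $a$-rich at time $i=b(h-1)$. In particular, the set $U_i$ from the proof of Claim 1 has at least $k$ elements, so by (F1) it has a neighbour in $O$. Extending the corresponding walks by this last link shows that $S+\Sigma$ contains a translate of a set of size at least $a$.
\end{proof}

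\subsection{Two further tools}

Both lemmas in this subsection are known, and we include their short proofs for completeness. The first is a weak form of a lemma of Olson~\cite{Ols}. It will allow us to keep only two of the walks given by Proposition~\ref{prop:walks}.

\begin{lemma}\label{lem:olson}
Let $S$ and $\Sigma$ be non-empty subsets of a finite abelian group $B$. Suppose that $|S|\le|B|/2$ and that $\Sigma$ is not contained in a coset of a proper subgroup. Then there are $\sigma,\sigma'\in\Sigma$ with
\[|S+\{\sigma,\sigma'\}|\ge|S|+\min\{|S|,|\Sigma|\}/20.\]
\end{lemma}

\begin{proof}
The set $D=\Sigma-\Sigma$ is symmetric, contains $0$ and generates $B$. Let $i=\lceil2|S|/|D|\rceil$, and let $E$ be the ball of radius $3i$ around $0$ in the Cayley graph generated by $D$. If $E\ne B$, then there is a geodesic of length $3i$ starting at $0$. The translates of $D$ by every third vertex of this geodesic include $i$ disjoint subsets of $E$. In either case $|E|\ge2|S|$.

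Since $\sum_{\beta\in E}|(S+\beta)\cap S|\le|S|^2$, some $\beta\in E$ satisfies $\lambda(\beta)\ge|S|/2$, where $\lambda(\beta)=|(S+\beta)\setminus S|$. The function $\lambda$ is subadditive. Hence some $\sigma-\sigma'\in D$ has $\lambda(\sigma-\sigma')\ge|S|/(6i)\ge\min\{|S|,|D|\}/18$. Finally, $|D|\ge|\Sigma|$.
\end{proof}

The second lemma is due to Feldman, Friedman and Pippenger~\cite{FFP}.

\begin{lemma}\label{lem:matching}
Consider a bipartite graph in which every set $U$ of at most $2s$ left vertices has at least $2|U|$ neighbours. There is a family of matchings, called \emph{safe}, that contains the empty matching and is closed under taking subsets, with the following property. A safe matching with fewer than $s$ edges can be extended, by one edge at any given unmatched left vertex, to a safe matching.
\end{lemma}

\begin{proof}
Given a matching, let $f(U)$ be the number of unmatched neighbours of $U$ minus the number of unmatched vertices in $U$. The matching is safe if $f(U)\ge0$ whenever $|U|\le2s$. The empty matching is safe, and removing an edge never decreases $f$.

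Take a safe matching with fewer than $s$ edges and an unmatched left vertex $p$. Call $U$ tight if $|U|\le2s$ and $f(U)=0$. Since $f(U)>|U|-s$ whenever $|U|\le 2s$, tight sets have fewer than $s$ elements. As $f$ is submodular, the union of two tight sets is tight. So the union $U^*$ of all tight sets avoiding $p$ is tight. Because $f(U^*\cup\{p\})\ge0$, the vertex $p$ has an unmatched neighbour $v$ that is not adjacent to $U^*$. Adding the edge $pv$ leaves $f(U)$ unchanged if $p\in U$ or $U$ is tight, and otherwise decreases it by at most one.
\end{proof}

\section{The proof}\label{sec:proof}

We first prove the corresponding statement for frames.

\begin{proposition}\label{prop:system}
For every $\gamma\in(0,1]$ there is a constant $C'$ with the following property. Let $H$ be an oriented subcubic graph on $n\ge1$ vertices, and consider an $A$-weighted $\gamma$-good frame with $M\ge C'n(|A|+\log M)$ nodes. Then there is a subgroup $B\le A$ such that:
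\begin{enumerate}[label=(\alph*)]
\item $\omega(p,p')+\omega(p',p)\in B$ for some link $pp'$;
\item for any elements $\beta_e\in B$, $e\in E(H)$, there is an $H$-system in which the route of each edge $e$ has weight $\beta_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Taking $C'$ large ensures that $M$ is large and that $|A|\le M$. Let $B$, $X$, $V_1$ and the potential $\varphi$ be as in Proposition~\ref{prop:subgroup}. Every link inside $X$ satisfies (a). We normalise the weights and turn to (b). Let $m\le3n/2$ be the number of edges of $H$, and put
\[b=\min\{|B|+1,\lfloor g/h\rfloor\}\qquad\text{and}\qquad r=\lceil\log k\rceil.\]
Since $h=O(\log\log M)$, we have $2\le b\le2|B|$. Also $bh\le g\le\log M$ and $r\le\log M$.

\medskip\noindent\emph{Setting up.}
Choose disjoint sets $R_0$ and $J_0$ of $100k$ nodes each in $V_1\setminus X$. Clean their union with parameters $2$ and $R_0$, and let $R\subseteq R_0$ and $J\subseteq J_0$ be what remains. Each of these sets has at least $99k$ nodes. Every set $U$ of at most $20k$ ports in $R\cup J$ satisfies $|\Gamma(U)\cap R|\ge2|U|$. For $|U|\le k$ this is the result of the cleaning, and for larger $U$ it follows from (F1). So Lemma~\ref{lem:matching} applies with $s=10k$ to the bipartite graph that has the ports in $R\cup J$ on the left and the nodes of $R$ on the right. Whenever we match a port to a node, we fix a link between them.

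As $|J|\ge n|A|$, we can choose nodes $y_v\in J$ for $v\in V(H)$ on which $\varphi$ is constant. The normalisation does not affect the weights of routes between these nodes. Assign different ports of $y_v$ to the edges of $H$ at $v$.

We construct the routes one edge at a time. At every stage we hold a collection of routes, together with a safe matching whose matched nodes are exactly the nodes of $R$ on these routes. Every matched port belongs to one of these routes. We shall verify at the end that at all times
\begin{equation}\label{eq:budget}
\text{we use at most $y/10$ nodes of $X$, at most $k$ nodes of $R$, and at most $k$ nodes of $J$.}
\end{equation}

\medskip\noindent\emph{Building a piece.}
Let $p$ and $p^*$ be unused ports in different nodes of $J$. Using Lemma~\ref{lem:matching}, match $p$ to a node of $R$. This node is entered through one of its ports. Match its other two ports, and continue in the same way until a binary tree with $r$ levels has been grown. The tree has $2^r-1<2k$ nodes. The nodes on its last level have $2^r\ge k$ ports not used by the tree, and we call this set of ports $I$. Grow a second tree from $p^*$ in the same manner, and let $O$ be the corresponding set. By~\eqref{eq:budget}, the matching has fewer than $5k$ edges during this process.

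For a port in $I$, let $\psi$ be the weight of the route in the first tree from $p$ to the node of this port. For a port in $O$, let $\psi$ be the weight of the route in the second tree from the node of this port to $p^*$. Apply Proposition~\ref{prop:walks}, with $Z$ the set of nodes of $X$ on the routes that we hold, and let $\Sigma$ be the resulting set.

The walks in that proposition have length at most $bh\le g$, so they are routes by (F2). Consequently, each element of $\Sigma$ is the weight of a route from $p$ to $p^*$ whose inner nodes are all new, with $2r$ of them in $R$ and at most $bh$ in $X$. Taking $S=\{0\}$ in the proposition gives
\[|\Sigma|\ge\min\{|B|,b\}\ge b/2.\]
Taking $S=B'$ for any $B'<B$ gives $|B'+\Sigma|>|B'|$. Hence $\Sigma$ is not contained in a coset of a proper subgroup of $B$.

A \emph{piece} is obtained by choosing some of these routes, which may overlap each other, and adding them to our collection. We then remove from the matching all edges of the two trees that the chosen routes do not use. The matching remains safe.

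\medskip\noindent\emph{Building a route of prescribed weight.}
Let $e=(v,v')$ be the next edge of $H$. We build pieces in series, beginning at the port of $y_v$ assigned to $e$. Each piece but the last ends at a port of a new node of $J$, and the next piece begins at another port of that node. Choosing one route from each piece then always gives a route.

In the first piece we keep $\min\{|B|,b\}$ routes of different weights. Let $S$ be the set of total weights attainable by choosing one route from each piece built so far. Initially $|S|\ge b/2$. As long as $|S|\le|B|/2$, we add a piece consisting of two routes, with weights $\sigma$ and $\sigma'$ chosen by Lemma~\ref{lem:olson}. This increases $|S|$ by at least $b/40$. After at most $20|B|/b+2$ pieces, we thus have a chain whose set $S_1$ of attainable weights has more than $|B|/2$ elements.

Continuing from the end of this chain, we build a second chain in the same way, with its own set $S_2$ of more than $|B|/2$ attainable weights. Finally, we add a piece consisting of a single route that ends at the port of $y_{v'}$ assigned to $e$. The total number of pieces is at most $40|B|/b+5\le50|B|/b$.

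Since $|S_1|+|S_2|>|B|$, we have $S_1+S_2=B$. We can therefore choose one route in each piece so that the total weight is $\beta_e$. We keep these routes and discard the others, removing the matching edges that are no longer used. When all edges of $H$ have been treated, we have the required $H$-system.

\medskip\noindent\emph{Counting the nodes.}
It remains to verify~\eqref{eq:budget}. At any time there are at most $50m|B|/b$ pieces. Each holds at most two routes, except for at most two pieces of the current edge, which hold at most $b$ routes each. So we hold at most $100m|B|/b+2b$ routes. From $|B|\le2^{1-j}|A|$ and $h\le50j$ we obtain
\[|B|h\le\frac{50j^32^{1-j}|A|}{j^2}\le\frac{400|A|}{j^2}.\]
The number of nodes used in $X$ is therefore at most
\[100m|B|h+2b^2h\le\frac{40000\,m|A|}{j^2}+2\log^2M.\]
This is at most $y/10=k/(2\cdot10^6j^2)$ when $C'$ is large, because $M\ge C'n|A|$ and $j\le1+\log M$.

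By the definition of $b$ we have $|B|/b\le1+2|B|h/g$, and hence $r|B|/b\le\log M+800|A|/\gamma$. The number of nodes used in $R$ is thus at most
\[2r\bigl(100m|B|/b+2b\bigr)\le200m\bigl(\log M+800|A|/\gamma\bigr)+4\log^2M.\]
In $J$ we use at most $n+50m|A|$ nodes. Both numbers are at most $k$ when $C'$ is large.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:group} and~\ref{thm:residues}]
Let $\gamma$ and the frame be given by Lemma~\ref{lem:frame}. If $C$ is large enough, then $N$ is large and $M\ge\gamma N\ge C'n(|A|+\log M)$. So Proposition~\ref{prop:system} applies. Choosing $\beta_e=0$ for all $e$ proves Theorem~\ref{thm:group}, and with it Theorem~\ref{thm:main}.

For Theorem~\ref{thm:residues}, let $A=\mathbb Z_q$, give weight $1$ to both directions of every edge of $G$, and orient $H$ arbitrarily. By Proposition~\ref{prop:system}(a) and the last assertion of Lemma~\ref{lem:frame}, the subgroup $B$ contains $2\ell$ for some integer $1\le\ell\le1/\gamma$. Hence it contains $D=\lfloor2/\gamma\rfloor!$, and therefore also every multiple of $\gcd(D,q)$. We may thus take $\beta_e=r_e$.
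\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that a bounded-degree expander on $N$ vertices contains $q$-divisible subdivisions of all subcubic graphs on up to $\Omega(N/(q+\log N))$ vertices, and that this is best possible. The bound on the degrees is used only in Proposition~\ref{prop:girth}. The theorem of Krivelevich and Nenadov on minors needs no such bound, which suggests the following question.

\begin{problem}
Does Theorem~\ref{thm:main} hold for all $\alpha$-expanders, with a constant $C$ that depends only on $\alpha$?
\end{problem}

Our constant is large. Das, Dragani\'c and Steiner~\cite{DDS} suggested that for complete minors the trivial lower bound $m(q-1)+n$ may be the truth. One may hope that it is asymptotically correct for very good sparse expanders as well.

\begin{problem}
Given $\varepsilon>0$, are there constants $\Delta$ and $C$ such that, for all large $N$, some $N$-vertex graph of maximum degree at most $\Delta$ has the following property? Under every $\mathbb Z_q$-weighting, it contains a $\mathbb Z_q$-divisible subdivision of every oriented subcubic graph on $n\le\varepsilon N$ vertices with $m$ edges, provided that $m(q+C\log N)+n\le(1-\varepsilon)N$.
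\end{problem}

Finally, we return to general groups. For $A=\mathbb Z_2^d$, the weighting $w(u,v)=\varphi(v)-\varphi(u)$ from the introduction is symmetric. If all fibres of $\varphi$ have size $n-1$, it shows that the complete graph on $(n-1)2^d$ vertices need not contain an $A$-divisible subdivision of any connected $n$-vertex graph. In particular, the last problem in the arXiv version of~\cite{DDS}, which asks for a bound of $O(dm)$, has a negative answer for connected $H$.

The same lower bound of $(n-1)|A|$ applies to non-abelian groups, where the weight of a path is the ordered product along it. Our proof of Proposition~\ref{prop:subgroup} relies on potentials being unique up to a constant, and this fails modulo subgroups that are not normal.

\begin{problem}
Does Theorem~\ref{thm:group} hold for all finite groups?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AK} N.~Alon and M.~Krivelevich, Divisible subdivisions, \emph{J. Graph Theory} 98 (2021), 623--629.

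\bibitem{Bol} B.~Bollob\'as, Cycles modulo $k$, \emph{Bull. London Math. Soc.} 9 (1977), 97--98.

\bibitem{CN} J.~Chuzhoy and R.~Nimavat, Large minors in expanders, arXiv:1901.09349.

\bibitem{DDS} S.~Das, N.~Dragani\'c and R.~Steiner, Tight bounds for divisible subdivisions, \emph{J. Combin. Theory Ser. B} 165 (2024), 1--19; arXiv:2111.05723.

\bibitem{DKN} N.~Dragani\'c, M.~Krivelevich and R.~Nenadov, Rolling backwards can move you forward: on embedding problems in sparse expanders, \emph{Trans. Amer. Math. Soc.} 375 (2022), 5195--5216.

\bibitem{FFP} P.~Feldman, J.~Friedman and N.~Pippenger, Wide-sense nonblocking networks, \emph{SIAM J. Discrete Math.} 1 (1988), 158--173.

\bibitem{FK} L.~Friedman and M.~Krivelevich, Cycle lengths in expanding graphs, \emph{Combinatorica} 41 (2021), 53--74.

\bibitem{GL} D.~Gaboriau and R.~Lyons, A measurable-group-theoretic solution to von Neumann's problem, \emph{Invent. Math.} 177 (2009), 533--540.

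\bibitem{HW} X.~Hou and X.~Wang, Divisible subdivisions of graphs in subdivisions of complete graphs, arXiv:2510.05697.

\bibitem{KR} K.~Kawarabayashi and B.~Reed, A separator theorem in minor-closed classes, \emph{Proc. 51st FOCS} (2010), 153--162.

\bibitem{Kri18} M.~Krivelevich, Finding and using expanders in locally sparse graphs, \emph{SIAM J. Discrete Math.} 32 (2018), 611--623.

\bibitem{Kri19} M.~Krivelevich, Expanders -- how to find them, and what to find in them, in \emph{Surveys in Combinatorics 2019}, Cambridge University Press, 115--142.

\bibitem{KN} M.~Krivelevich and R.~Nenadov, Complete minors in graphs without sparse cuts, \emph{Int. Math. Res. Not.} (2021), 8996--9015.

\bibitem{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, Ramanujan graphs, \emph{Combinatorica} 8 (1988), 261--277.

\bibitem{MaS} A.~Martinsson and R.~Steiner, Cycle lengths modulo $k$ in expanders, arXiv:2204.09107.

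\bibitem{MeS} T.~M\'esz\'aros and R.~Steiner, Zero sum cycles in complete digraphs, arXiv:2103.04359.

\bibitem{Ols} J.~E.~Olson, Sums of sets of group elements, \emph{Acta Arith.} 28 (1975), 147--156.

\bibitem{PS} I.~Pak and T.~Smirnova-Nagnibeda, On non-uniqueness of percolation on nonamenable Cayley graphs, \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 330 (2000), 495--500.

\bibitem{SJ} A.~Sinclair and M.~Jerrum, Approximate counting, uniform generation and rapidly mixing Markov chains, \emph{Inform. and Comput.} 82 (1989), 93--133.

\bibitem{Tho} C.~Thomassen, Graph decomposition with applications to subdivisions and path systems modulo $k$, \emph{J. Graph Theory} 7 (1983), 261--271.

\end{thebibliography}

\end{document}
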